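\documentclass[reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ls}{\lesssim}
\newcommand{\lap}{\lessapprox}
\newcommand{\sL}{\mathsf L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sR}{\mathsf R}
\newcommand{\sd}{\mathsf d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sM}{\sqrt{M_-}}

\begin{document}
\title[Pointwise Navier-Stokes approximation]{Almost sharp pointwise rate in the compressible Navier-Stokes approximation for the Boltzmann equation in bounded domains}
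\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the hard-sphere Boltzmann equation with diffuse reflection and the compressible Navier-Stokes system with non-slip boundary condition, in a smooth bounded domain and for all times. For data of the size of the Knudsen number $\e$, Duan and Liu gave the error bounds $O(\e^{3/2})$ in $L^2$ and $O(\e^{1/2})$ in $L^\infty$. Under a weaker hypothesis we prove the $L^2$ bound and improve the $L^\infty$ bound to $O(\e^{17/16-\eta})$ for any $\eta>0$. If in addition the data are $O(\e)$ in $H^2$, the $L^\infty$ error is $O(\e^{3/2-\eta})$, and the exponent $3/2$ is optimal in every domain. The domain need not be convex, and the data may carry sound waves at leading order. The main tool is an energy and duality estimate with Muckenhoupt weights which concentrate at the scale of the mean free path.
\end{abstract}
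\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Boltzmann equation}
Let $\Om\subset\R^3$ be a smooth bounded domain with outer normal $n$. A gas of hard spheres with Knudsen number $\e>0$ is described, on the acoustic time scale, by
\begin{equation}\label{BE}
\pa_tF+v\cdot\na F=\frac1\e Q(F,F),\qquad F|_{t=0}=F_0 .
\end{equation}
Here $\na=\na_x$ and
\[
Q(F_1,F_2)=\int_{\R^3\times\mathbb S^2}|(v_*-v)\cdot e|\,[F_1(v_*')F_2(v')-F_1(v_*)F_2(v)]\,dv_*de,
\]
where $v'-v=v_*-v_*'=[(v_*-v)\cdot e]e$. Put $M_{[\rho,u,\theta]}=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/2\theta}$ and $M_-=M_{[1,0,1]}$. The wall is at rest, has unit temperature and reflects diffusely:
\begin{equation}\label{dbd}
F|_{n\cdot v<0}=\sqrt{2\pi}\,M_-\int_{n\cdot v_*>0}F(t,x,v_*)\,(n\cdot v_*)\,dv_*,\qquad x\in\pa\Om .
\end{equation}

\subsection{Compressible Navier-Stokes equations}
The Chapman-Enskog method predicts that $F$ stays close to $M_{[\rho,u,\theta]}$, where
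\begin{equation}\label{NS}
\left\{\begin{aligned}
&\pa_t\rho+\na\cdot(\rho u)=0,\\
&\rho(\pa_tu+u\cdot\na u)+\na(\rho\theta)=\e\na\cdot[\mu(\theta)\sigma(u)],\\
&\tfrac32\rho(\pa_t\theta+u\cdot\na\theta)+\rho\theta\na\cdot u=\e\na\cdot[\kappa(\theta)\na\theta]+\tfrac\e2\mu(\theta)|\sigma(u)|^2,\\
&[u,\theta]|_{\pa\Om}=[0,1],\qquad[\rho,u,\theta]|_{t=0}=[\rho_0,u_0,\theta_0].
\end{aligned}\right.
\end{equation}
Here $\sigma(u)=\na u+(\na u)^T-\frac23(\na\cdot u)\mathrm{Id}$, and $\mu(\theta),\kappa(\theta)$ are the hard-sphere transport coefficients. We use the unknowns
\[
V=[a,b,c]=\e^{-1}[\log\rho,\,u,\,\theta-1],\qquad V'=[b,c],\qquad p=a+c .
\]
Let $V_0,p_0,V_1$ be the values of $V,p,\pa_tV$ at $t=0$, time derivatives being computed from \eqref{NS}. We deal with classical fluid solutions, so the data are always smooth and compatible: $\pa_t^kV'|_{t=0}$ vanishes on $\pa\Om$ for $k\le2$.

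\subsection{Main results}
Fix $w=e^{\beta|v|^2}$ with $0<\beta\ll1$.

\begin{theorem}\label{mr}
For each $0<\eta<1/20$ there are $\delta,\e_0,C>0$ with the following property. Let $\e\le\e_0$, $F_0=M_{[\rho_0,u_0,\theta_0]}$ and
\begin{equation}\label{hyp}
\|V_0\|_{H^1}+\|p_0\|_{H^2}+\e\|V_0'\|_{H^3}+\|V_1\|_{H^1}+\e\|V_1\|_{H^2}\le\delta .
\end{equation}
Then \eqref{NS} has a unique global solution, and \eqref{BE}--\eqref{dbd} has a unique global solution $F\ge0$ with $wF/\sM$ bounded. With $K=1+\e^{-1}\|\na^2[u_0,\theta_0]\|_2$,
\begin{equation}\label{diff}
\sup_{t\ge0}\Big\|\frac{F-M_{[\rho,u,\theta]}}{\sM}\Big\|_2\le C\e^{3/2},\qquad
\sup_{t\ge0}\Big\|\frac{w(F-M_{[\rho,u,\theta]})}{\sM}\Big\|_\infty\le C\e^{3/2-\eta}K^{7/8}.
\end{equation}
Since \eqref{hyp} implies $K\ls\e^{-1/2}$, the last bound is always $O(\e^{17/16-\eta})$. It is $O(\e^{3/2-\eta})$ when $\|\na^2[u_0,\theta_0]\|_2=O(\e)$.
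\end{theorem}

\begin{theorem}\label{sharp}
Let $0\ne\vartheta\in C_c^\infty(\Om)$ be small in $H^4$, and let $[\rho_0,u_0,\theta_0]=[1,0,1+\e\vartheta]$, so that Theorem \ref{mr} applies with $K\ls1$. If $t_*>\operatorname{diam}\Om$, then
\[
\liminf_{\e\to0}\ \e^{-3/2}\sup_{0\le t\le t_*}\Big\|\frac{F-M_{[\rho,u,\theta]}}{\sM}\Big\|_\infty>0 .
\]
\end{theorem}

\begin{remark}
Duan and Liu \cite[Theorem 1.1]{DL} assume $\|[\rho_0-1,u_0,\theta_0-1]\|_{\mathbf X_\e}\le\kappa_0\e$, in a conormal norm with three time derivatives. They state \eqref{diff} with a polynomial weight and with $\e^{1/2}$ in the second bound. Their hypothesis implies \eqref{hyp}, see Lemma \ref{incl}. The bound $\e^{1/2}$ exceeds the size of the flow, whereas the error in Theorem \ref{mr} is $o(\e)$. We do not know whether the factor $\e^{-\eta}$ is needed, and we do not claim that the power of $K$ is optimal.
\end{remark}

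\begin{remark}\label{rm2}
The fluid estimate in the arXiv version of \cite[Theorem 2.1]{DL} contains a bound for $\|\na V\|_2$ which is uniform in $t$ and $\e$. Such a bound fails for the data of Theorem \ref{sharp}, because sound waves create a boundary layer of thickness $\sqrt\e$; see the end of Section \ref{sec6}. We therefore prove all the fluid estimates that we use.
\end{remark}

\subsection{Literature}
Without boundaries, the Navier-Stokes approximation was studied by Kawashima, Matsumura and Nishida \cite{KMN}, Lachowicz \cite{La}, and Liu, Yang and Zhao \cite{LYZ}. Stationary flows between parallel plates are treated in \cite{ELM,DLYZ}. For the evolution problem with diffuse reflection in a general domain, we know of no better rate than that of \cite{DL}. For specular reflection, Jiang and Wu \cite{JW} consider data of size $\e^{3/2}$ and obtain errors $O(\e^2)$ in $L^2$ and $O(\e)$ in $L^\infty$.

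The $L^2$-$L^\infty$ method is due to Guo \cite{Guo} and was adapted to hydrodynamic limits by Esposito, Guo, Kim and Marra \cite{EGKM}. Wu and Ouyang \cite{WO} obtained pointwise convergence in the incompressible limit in convex domains by constructing Knudsen layers. Acoustic boundary layers were analyzed in \cite{DGLM} for fluids and in \cite{JM} for the Boltzmann equation. For uniform estimates at low Mach number in domains with boundaries, see \cite{MRS,GJJO} and the references there.

\subsection{Strategy of the proof}
\emph{Part I. The fluid solution.} Two time derivatives are controlled by energy estimates, in the manner of Matsumura and Nishida \cite{MN} and with a cross term of Kawashima type. They give regularity of $p$ and $\na\cdot b$. The boundary layer is then handled by the Stokes and heat semigroups.

\emph{Part II. The remainder.} We decompose the remainder into time frequencies $\La\in[1,1/\e]$. A duality argument of Aubin-Nitsche type gains a factor $(\e\La)^{1/4}$ on the boundary source, and a Combes-Thomas weight localizes the estimate. Passing directly from $L^2$ to $L^\infty$ would cost $\e^{-3/2}$. Our main new step, Lemma \ref{key}, reduces this cost essentially to $\La^{3/2}$. It shows that averages at the scale $\e$ are controlled by averages at the acoustic wavelength $1/\La$. No Knudsen layer is constructed.

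Estimating moments with elliptic test functions goes back to \cite{EGKM13}. The device of combining such test functions with the conservation laws, so that the singular term cancels, appears in \cite{OW}.

\subsection{Organization of the paper}
Section \ref{sec2} concerns \eqref{NS}. Sections \ref{sec3} and \ref{sec4} contain the linear kinetic estimates. The two theorems are proved in Sections \ref{sec5} and \ref{sec6}. The results quoted from the literature are stated in Section \ref{app}.

\medskip\noindent\emph{Notations.}
\begin{itemize}
\item Constants in $\ls$ are independent of $\e$, and $\lambda>0$ is a small constant. We write $x\lap y$ for $x\ls\e^{-\iota}y$, where $\iota>0$ can be made arbitrarily small by the choice of auxiliary exponents. These exponents are fixed before $\delta$ and $\e_0$, so that every such $\iota$ is at most $\eta/10$.
\item $\phi_\Om$ is the mean of $\phi$ over $\Om$. Dividing $F,\rho,\e$ by $(\rho_0)_\Om=1+O(\delta\e)$ preserves the equations, so we assume $(\rho_0)_\Om=1$.
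\item $\sL^mE$ is the space of $E$-valued $L^m$ functions of time for the measure $\e\,dt$, while $L^m_tE$ refers to $dt$. Single bars $|\cdot|_m$ denote boundary norms. $\Phi$ is a generic smooth function of $\e V$, and products such as $\Phi V\na V$ are schematic.
\item We write $F=M_-+\e\sM f$ and $T=v\cdot\na$. Then $(\pa_t+T+\e^{-1}L)f=\Gamma(f,f)$, where $L\ge0$ is the linearized operator, with collision frequency $\nu\sim\langle v\rangle$, and $\Gamma$ is symmetric. Condition \eqref{dbd} reads $f|_{\ga_-}=P_\ga f$, where $\ga_\pm=\{\pm n\cdot v>0\}$ carry the measure $d\ga=|n\cdot v|dSdv$. We put $\|f\|_\nu=\|f\|_{L^2_\nu}=\|\nu^{1/2}f\|_2$, and likewise with $1/\nu$.
\item $P_0$ is the projection onto $\ker L$ and $P_1=1-P_0$. A triple $Y=[Y_a,Y_b,Y_c]$ is identified with $(Y_a+Y_b\cdot v+Y_c\frac{|v|^2-3}2)\sM$. We put $Y'=[Y_b,Y_c]$, $Y_p=Y_a+Y_c$ and $\|Y\|_\diamond^2=\|Y\|_2^2+\e^2\|\na Y_a\|_2^2$. For kinetic $h$, the symbols $h_a,h',h_p,\dots$ refer to $P_0h$.
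\item Functions of $t>0$ are extended by zero. We write $h=\sum_\La h_\La$ for the Littlewood-Paley decomposition in time over the dyadic numbers $1\le\La\le1/\e$. The first piece has spectrum in $|\tau|\le2$, the last in $|\tau|\ge\La/2$, and the others in $\La/2\le|\tau|\le2\La$. For functions with values in a Hilbert space,
\begin{equation}\label{jump}
\|h_\La\|_{L^2_t}\ls\La^{-1/2}\|h(0)\|+\La^{-1}\|h\|_{H^1(\R_+)} .
\end{equation}
\end{itemize}

\section{Solutions of the compressible Navier-Stokes equations}\label{sec2}

Put $\mu=\mu(1)$, $\kappa=\kappa(1)$ and $\cL=\mu(\Delta+\frac13\na\na\cdot)$, with Dirichlet condition. Then \eqref{NS} becomes
\begin{equation}\label{V}
(\pa_t+\cA)V=\e\cN,\qquad V'|_{\pa\Om}=0,
\end{equation}
where
\begin{gather*}
\cA V=[\na\cdot b,\ \na p-\e\cL b,\ \tfrac23\na\cdot b-\tfrac23\e\kappa\Delta c]=P_0TV-\e P_0TL^{-1}P_1TV,\qquad\cN=\cN_1+\e\cN_2,\\
\cN_1=-b\cdot\na V-[0,\,c\na a,\,\tfrac23c\na\cdot b],\qquad\cN_2=[0,\ \Phi V\na^2V'+\Phi\na V'\na V'] .
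\end{gather*}
We begin with two linear lemmas. Let $\cC\phi=\na\cdot\cL^{-1}\na\phi+\phi_\Om$ be the Cosserat operator.

\begin{lemma}\label{cos}
Let $E$ be $H^1$, $H^2$ or $W^{1,m}$ with $3<m\le6$. Then $(z+\cC)^{-1}$ is bounded on $E$, uniformly for $\operatorname{Re}z\ge0$. If $\mathsf u|_{\pa\Om}=0$, $\sup_t\|\mathsf u\|_{H^3}$ is small and $(\e\pa_t+\mathsf u\cdot\na+\cC)\phi=h$, then
\[
\|\phi(t)\|_E\ls e^{-\lambda t/\e}\|\phi(0)\|_E+\frac1\e\int_0^te^{-\lambda(t-s)/\e}\|h(s)\|_E\,ds .
\]
\end{lemma}
\begin{proof}
$\cC$ fixes constants. If $h_\Om=0$, the equation $(z+\cC)\phi=h$ means that $\cL U=\na\phi$, $z\phi+\na\cdot U=h$ and $\phi_\Om=0$. For $z=0$ this is the Stokes problem. Otherwise it is the Dirichlet problem for $\cL U+z^{-1}\na\na\cdot U=z^{-1}\na h$, which is coercive since $\operatorname{Re}z^{-1}\ge0$. By elliptic regularity, the spectrum of the bounded operator $\cC$ on $E$ lies in the open right half-plane. This gives the first claim, and $\|e^{-s\cC}\|\ls e^{-2\lambda s}$.

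The field $\mathsf X=\mathsf u\cdot\na$ preserves the Dirichlet condition, so $[\mathsf X,\cL^{-1}]=\cL^{-1}[\cL,\mathsf X]\cL^{-1}$. Here $[\cL,\mathsf X]U$ has the form $\na\mathsf u\na^2U+\na^2\mathsf u\na U$. Hence $[\mathsf X,\cC]$ has norm $O(\|\mathsf u\|_{H^3})$ on $E$, and by Duhamel's formula $[\mathsf X,e^{-s\cC}]$ has norm $O(se^{-2\lambda s}\|\mathsf u\|_{H^3})$. For fixed $t$, the function $\psi(s)=e^{-(t-s)\cC/\e}\phi(s)$ solves
\[
(\e\pa_s+\mathsf X)\psi=e^{-(t-s)\cC/\e}h+[\mathsf X,e^{-(t-s)\cC/\e}]\phi .
\]
The transport estimate in $E$ and Gronwall's lemma finish the proof.
\end{proof}

\begin{lemma}\label{res}
Let $\tau\in\R$, $(i\tau+\cA)Y=H$, $Y'|_{\pa\Om}=0$ and $\mathsf y=\|\na Y'\|_2+|(Y_a)_\Om|$. Then
\[
|\tau|\|Y\|_2+\|Y\|_{H^1}\ls\mathsf y+\|H\|_\diamond,\qquad\e\|Y'\|_{H^2}\ls\min\{1,\sqrt{\e|\tau|}\}\,\mathsf y+\|H\|_\diamond .
\]
The same holds for $\cA^*$, which is conjugate to $\cA$ under $Y_b\mapsto-Y_b$.
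\end{lemma}
\begin{proof}
The imaginary part of the product with $Y$ gives $|\tau|\|Y\|_2\ls\|\na\cdot Y_b\|_2+\|H\|_2$. Lemma \ref{cos}, applied to
\[
(i\e\tau+\cC)Y_a=(Y_a)_\Om+\e H_a-\na\cdot\cL^{-1}(i\tau Y_b+\na Y_c-H_b),
\]
bounds $\|Y_a\|_{H^1}$. This proves the first estimate. Elliptic regularity gives the second when $\e|\tau|\ge1$.

Let $\e|\tau|\le1$ and $Z=[\mathbb PY_b,\frac32Y_c-Y_a]$, where $\mathbb P$ is the Leray projection. Then, for some $\pi$,
\[
i\tau Z-\e[\mu\Delta Y_b,\kappa\Delta Y_c]+[\na\pi,0]=[H_b,\tfrac32H_c-H_a],\qquad\na\cdot Y_b=H_a-i\tau Y_a .
\]
Put $x=|\tau|\|Z\|_2$ and $y=\sqrt{\e|\tau|}\|Y\|_{H^1}+\|H\|_\diamond$. The Stokes and Laplace estimates give $\e\|Y'\|_{H^2}\ls x+y$. Multiply the equation by $\tau Z$, integrate by parts, and use $|\phi|_2^2\ls\|\phi\|_2\|\phi\|_{H^1}$ for $\na Y'$ and for $Z$. We get $x^2\ls y^2+xy+y\sqrt{x(x+y)}$. Thus $x\ls y$.
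\end{proof}

Fix $q\in(5,6)$ close to $6$. Put $\|\phi\|_*=\inf\{\|\phi_1\|_{H^1}+\e^{-1}\|\phi_2\|_2:\phi=\phi_1+\phi_2\}$ and
\begin{gather*}
e_1=\sum_{k\le1}(\|\pa_t^kp\|_{H^1}+\e\|\pa_t^kV'\|_{H^2}),\quad e_2=\|p\|_{H^2}+\e\|V'\|_{H^3},\quad e_3=\|p\|_{W^{1,q}}+\e\|V'\|_{W^{2,q}},\\
\sd=e_1+e_2+\sum_{k\le2}(\|\pa_t^kV'\|_{H^1}+\|\pa_t^ka\|_*),\\
X=\sup_t\Big\{\sum_{k\le2}\|\pa_t^kV\|_2+\sum_{k\le1}\|\pa_t^kV\|_q+e_1+\sqrt\e\,e_2+e_3\Big\}+\|\sd\|_{\sL^2}.
\end{gather*}

\begin{theorem}\label{NSsol}
If \eqref{hyp} holds with $\delta$ small, then the solution of \eqref{NS} is global and $X\ls\delta$.
\end{theorem}
\begin{proof}
By the standard local theory \cite{MN,VZ}, the solution exists, with $\pa_t^kV\in C_tH^{5-2k}$ for $k\le2$, as long as $\e\|V\|_{H^2}$ remains small. It therefore suffices to prove $X\ls\delta+X^{3/2}$ on any interval on which $X$ is small.

\emph{Step 1. The nonlinear terms.} By interpolation and Sobolev's inequality,
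\begin{equation}\label{crude}
\e\|V\|_{H^2}+\e\|\pa_tV'\|_{H^2}+\e\|\na V'\|_\infty+\sqrt\e\|[V,\pa_tV]\|_{H^1}\ls X .
\end{equation}
For $k\le1$ we have
\begin{equation}\label{N1}
\e\|\pa_t^k\cN\|_2\ls X\min\{X,\sd\},\qquad\e\|\cN\|_{H^1}\ls Xe_2,\qquad\e\|\cN\|_q\ls X(e_3+\|V\|_q).
\end{equation}
Indeed, $\cN_1=V'\na p+V'\na V'$. In the first product, put $\e V'$ and $\e\pa_tV'$ in $H^2$. For the second, use
\[
\|Y'\na Z'\|_2\ls\|Y'\|_3\|Z'\|_{H^2},\quad\|V'\na V'\|_{H^1}\ls\|V'\|_3\|V'\|_{H^3},\quad\|V'\na V'\|_q\le\|V'\|_q\|\na V'\|_\infty .
\]
For $\cN_2$, use \eqref{crude} and $\e^2\|\pa_tV\na^2V'\|_2\ls\e e_2\|\pa_tV\|_{H^1}$. None of this involves $\pa_t^2V$. Hence \eqref{hyp} and \eqref{V} give $X\ls\delta$ at $t=0$.

The mass equation now gives $\|\na\cdot\pa_t^kb\|_2+\|\na\cdot b\|_q\ls X$ for $k\le1$. We may also write $\cN_1=\na(V^2)+V\na\cdot b+V\na p$. Together with $\|\na\phi\|_{12/5}^2\ls\|\phi\|_3\|\phi\|_{H^2}$ and $\|\na\phi\|_4^2\ls\|\phi\|_\infty\|\phi\|_{H^2}$, this yields
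\begin{equation}\label{N2}
\|\pa_t^k\cN\|_{H^{-1}}\ls X^2\quad(k\le1),\qquad\|\cN\|_{W^{-1,q}}\ls X\|V\|_\infty .
\end{equation}
Finally, for $k\le2$,
\begin{equation}\label{N3}
\|\pa_t^k\cN_1\|_{(H^1)^*}+\e\|\pa_t^k\cN_2\|_{H^{-1}}\ls X\sd .
\end{equation}
To see this, test $\pa_t^iV'\na\pa_t^jV$ with $\psi\in H^1$. If $i=2$, integrate by parts and put $V$ in $L^3$. If $i\le1$, split $\pa_t^jV=\phi_1+\phi_2$ as in $\|\cdot\|_*$, and integrate by parts in the second term. This gives the bound $(\|\pa_t^iV'\|_3+\e\|\pa_t^iV'\|_{H^2})\sd\|\psi\|_{H^1}$. In $\pa_t^2\cN_2$, integrate $\Phi V\na^2\pa_t^2V'$ by parts and use \eqref{crude}. The other terms are bounded in $L^{6/5}$. Those without a spare factor $\e$ are estimated by $\|\pa_t^2V\|_2e_2$, $\|\pa_tV\|_3e_1$ and $\e\|\na\pa_t^iV'\|_3\|\na\pa_t^{2-i}V'\|_2$ with $i\le1$.

\emph{Step 2. Energy estimates.} Let $Y=\pa_t^kV$ with $k\le2$. Then
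\begin{equation}\label{en}
\tfrac d{dt}\|Y\|_2^2+\lambda\e\|\na Y'\|_2^2\ls\e X\sd^2 .
\end{equation}
By \eqref{N3}, only $(\pa_t^k\cN_a,Y_a)$ needs comment. The transport term satisfies
\[
|(b\cdot\na Y_a,Y_a)|\ls(\|\na\cdot b\|_2+\e^2\|\na b\|_\infty)\|Y_a\|_*^2 .
\]
The terms $\pa_t^ib\cdot\na\pa_t^{k-i}a$ with $i\ge1$ are $O(X\sd)$ in $(H^1)^*$ and $O(X\sd/\e)$ in $L^2$, as required.

Let $J=(1-\e^2\Delta)^{-1}$ with Dirichlet condition, $\psi=J\na Y_a$, and $\mathsf n^2=(\na Y_a,\psi)=\|\psi\|_2^2+\e^2\|\na\psi\|_2^2$. Then $\e\mathsf n\ls\|Y_a\|_2$, and
\[
\tfrac d{dt}(Y_b,\psi)+\mathsf n^2=(\e\cL Y_b-\na Y_c+\e\pa_t^k\cN_b,\psi)+(\na\cdot Y_b-\e\pa_t^k\cN_a,\na\cdot JY_b).
\]
Since $\|\na JY_b\|_2+\e\|JY_b\|_{H^2}\ls\|\na Y_b\|_2$, the right side is at most $\frac12\mathsf n^2+C\|\na Y'\|_2^2+CX^2\sd^2$. Lemma \ref{split} and $\na Y_a=\psi-\e^2\Delta\psi$ give $\|Y_a\|_*\ls\mathsf n+|(Y_a)_\Om|$. The mean is $O(X\sd)$: use $(e^{\e a})_\Om=1$ if $k=0$, and the mass equation if $k\ge1$. Adding a small multiple of $\e$ times the last identity to \eqref{en}, we obtain
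\[
\sum_{k\le2}\Big\{\sup_t\|\pa_t^kV\|_2+\big\|\,\|\pa_t^kV'\|_{H^1}+\|\pa_t^ka\|_*\big\|_{\sL^2}\Big\}\ls\delta+X^{3/2}.
\]

\emph{Step 3. Spatial regularity.} From \eqref{V},
\begin{gather}
(\e\pa_t+\e^2b\cdot\na+\cC)p=p_\Om+\e\pa_tc+\e^2b\cdot\na c-\na\cdot\cL^{-1}(\pa_tb-\e\cN_b),\label{peq}\\
\e\cL b=\pa_tb+\na p-\e\cN_b,\qquad\e\kappa\Delta c=\tfrac52\pa_tc-\pa_tp-\e(\tfrac32\cN_c-\cN_a).\label{ell}
\end{gather}
Lemma \ref{cos} applies, because $\e^2\|b\|_{H^3}\ls\sqrt\e X$. Use it in $H^1$ for \eqref{peq} and for its time derivative. The source $\e\pa_t^2c$ contributes $O(\|\pa_t^2c\|_{\sL^2H^1})$ in both $L_t^\infty$ and $\sL^2$, by Young's inequality. The products $\e^2\pa_t^k(b\cdot\na c)$ and $\e^2\pa_tb\cdot\na p$ are $O(Xe_1)$ in $H^1$. With \eqref{ell}, \eqref{N1} and Step 2, this bounds $e_1$ in $L^\infty_t\cap\sL^2$ by $C(\delta+X^{3/2})$.

In $H^2$, the right side of \eqref{peq} is $O(e_1+\|\pa_tV\|_{H^1}+Xe_2)$, and $\sqrt\e\|\pa_tV\|_{H^1}\ls e_1+\|\pa_tV\|_2$. So the same bound holds for $\sup_t\sqrt\e\,e_2+\|e_2\|_{\sL^2}$.

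\emph{Step 4. $L^q$ estimates.} Let $\mathsf B$, $\Pi$, $\mathbf A$ and $S$ be as in Lemma \ref{semi}. For $Y=\pa_t^kV$ and $H=\pa_t^k\cN$ with $k\le1$, put
\[
z=[z_b,z_c]=[-\mathsf B\na\cdot Y_b,\tfrac25Y_p],\quad y=Y'+[z_b,0],\quad\mathsf f=[H_b-\mu\Delta z_b,\ \tfrac35H_c-\tfrac25H_a].
\]
By \eqref{ell}, $\pa_ty+\e\mathbf Ay=\Pi(\pa_tz+\e\mathsf f)$. Hence
\begin{equation}\label{duh}
\begin{split}
y(t)&=S(\e t)y(0)+y_z(t)+\e\int_0^tS(\e s)\mathsf f(t-s)\,ds,\\
y_z(t)&=S(\e t)(z(t)-z(0))+\e\int_0^t\mathbf AS(\e s)(z(t)-z(t-s))\,ds .
\end{split}
\end{equation}
By the previous steps, $\|z\|_{H^1}+\|\mathsf f\|_{H^{-1}}\ls\delta+X^{3/2}$. Since $q<6$, the norms of $\mathbf AS(s):H^1\to L^q$ and $S(s):H^{-1}\to L^q$ are integrable in $s$. Thus $\|Y\|_q\ls\delta+X^{3/2}$. In $W^{1,q}$, the right side of \eqref{peq} is $O(e_1+\|[V,\pa_tV]\|_q+Xe_3)$. Lemma \ref{cos} and \eqref{ell} then bound $e_3$.
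\end{proof}

Interpolation with \eqref{crude} gives $\|\pa_t^kV'\|_6\lap1$ for $k\le1$. The estimate of $e_3$ then works with $6$ in place of $q$. Therefore, for $k\le1$ and uniformly in time,
\begin{equation}\label{L6}
\|\pa_t^kV\|_6+\|\na p\|_6+\e\|V'\|_{W^{2,6}}+\sqrt\e\|\na\pa_t^kV'\|_3\lap1 .
\end{equation}

\begin{proposition}\label{point}
We have $\|V(t)\|_\infty\ls\delta+\mathsf v(t)$, where $\|\mathsf v\|_{\sL^2}\ls\delta$ and $\sup_t\mathsf v\ls K^{1/2}$. Moreover, for $|t-t'|+|x-x'|\le\e$,
\begin{equation}\label{osc}
\e\|\na V'(t)\|_\infty+|V(t,x)-V(t',x')|\lap(\e K)^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
Use \eqref{duh} with $k=0$. We have $\|z\|_{W^{1,q}}+\|\pa_tz\|_q\ls\delta$ and $\|\mathsf f\|_{W^{-1,q}}\ls\delta(1+\|V\|_\infty)$. Also $\|z_b(0)\|_{H^2}\ls\|V_1\|_{H^1}+\e\|\cN(0)\|_{H^1}\ls\delta$. So $y(0)$ lies in the $L^2$ domain of $\mathbf A$, and Agmon's inequality gives
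\[
\mathsf v_0(t):=\|S(\e t)y(0)\|_\infty\ls\min\{K^{1/2},\ \delta(\e t)^{-1/4}e^{-\lambda\e t}\}.
\]
In the time variable $\e t$, the function $y_z-\Pi(z-z(0))$ solves the Stokes and heat equations with zero initial value. Its force is $O(\delta)$ in $W^{-1,q}$. Its boundary values are $O(\delta)$, and its boundary velocity is tangential. By Lemma \ref{semi}, $\|y_z\|_\infty\ls\delta$. Thus
\[
\|V(t)\|_\infty\ls\delta+\mathsf v_0(t)+\delta\e\int_0^t(\e s)^{-\frac12-\frac3{2q}}e^{-\lambda\e s}\|V(t-s)\|_\infty\,ds,
\]
and a Neumann series proves the first assertion.

Let $\mathsf o(\phi)=\sup_{|x-x'|\le\e}|\phi(x)-\phi(x')|$. Each $L^\infty$ bound in \eqref{smooth} with $i=0$ holds for $\mathsf o$ with an extra factor $\min\{1,\e s^{-1/2}\}$. So the last term of $y$ has oscillation $O(\e^{1-3/q}K^{1/2})$. Next, $\|z(t)-z(t-s)\|_\infty\ls\min\{1,s^{1-3/q}\}$ by interpolation. Using \eqref{smooth} with $m$ large, we find
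\[
\mathsf o(y_z)\lap\sqrt\e+\int_0^\infty\min\{1,(\e/s)^{1/2}\}\min\{1,s^{1-3/q}\}(\e s)^{-\frac3{2m}}e^{-\lambda\e s}\frac{ds}s\lap\sqrt\e .
\]
Finally, write $S(\e t)y(0)=y(0)-\int_0^{\e t}S(s)\mathbf Ay(0)\,ds$. The part coming from $z_b(0)$ has oscillation $O(\sqrt\e)$. Since $\|\na^2V_0'\|_2\le K$ and $\|\na^2V_0'\|_6\ls\e^{-1}$, the part coming from $V_0'$ has oscillation at most a constant times
\[
\e\|\na V_0'\|_\infty+\e\int_0^\infty\min\{Ks^{-5/4},\e^{-1}s^{-3/4}\}\,ds\ls(\e K)^{1/2}.
\]
Hence $\mathsf o(V)\lap(\e K)^{1/2}$. Sobolev's inequality on balls of radius $\e$ gives $\e\|\na V'\|_\infty\ls\mathsf o(V')+\e^{3/2}\|V'\|_{W^{2,6}}$. By averaging over such balls, the oscillation in time is at most $C\sup_t(\mathsf o(V)+\sqrt\e\|\pa_tV\|_6)$. Now use \eqref{L6}.
\end{proof}

We call $\cQ$ \emph{admissible} if it is a finite sum of terms
\[
\Phi V\na V,\qquad\Phi V^3,\qquad\e\Phi V\na^2V',\qquad\e\Phi\na V'\na V .
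\]
Thus $\cN$ is admissible. Fix $\chi\in C_c^\infty[0,\infty)$ equal to $1$ near $0$, and put $\widetilde h=h-\chi(t)h(0)$ for $t>0$.

\begin{lemma}\label{time}
If $\cQ$ is admissible, then $\|\cQ\|_{\sL^2L^2}+\|\cQ(0)\|_2\ls K^{1/2}$. Moreover,
\[
\e\|\widetilde\cQ_\La\|_{L^2_tL^2}+\sqrt{\e\La}\|\widetilde V'_\La\|_{L^2_tH^1}+\e\|\widetilde V'_\La\|_{L^2_tH^2}\ls\mathsf g_\La:=\min\{\La^{-1/4},\ \e^{-\iota}K^{1/2}\La^{-3/2}\}.
\]
\end{lemma}
\begin{proof}
The first claim follows from $\|V\|_\infty\ls K^{1/2}$. It gives $\e\|\widetilde\cQ\|_{L^2_tL^2}\ls(\e K)^{1/2}\ls\La^{-1/4}$.

Let $\mathcal Z$ be the sum of the terms $\Phi(0)\pa_tV\na V'$ in $\pa_t\cQ$. Every other term is $O(K^{1/2}\sd)$ in $L^2$. This follows from \eqref{crude} and from
\[
\|\pa_tV\na p\|_2+\e\|\pa_tV\na^2V'\|_2+\e\|\na\pa_tV'\na p\|_2\ls e_2 .
\]
By \eqref{L6},
\[
\|\mathcal Z\|_2+\|\pa_t\mathcal Z\|_2\ls\sd\,(\|\na V'\|_3+\e\|\na V'\|_\infty+\|\na\pa_tV'\|_3)\lap\e^{-1/2}\sd .
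\]
So $\e\|\mathcal Z\|_{H^1(\R_+;L^2)}\lap1$. By \eqref{jump}, $\e\|(\pa_t\widetilde\cQ)_\La\|_{L^2_tL^2}\lap\La^{-1/2}+(\e K)^{1/2}$. Since $\e\La\le1$, this proves the bound for $\widetilde\cQ$.

The function $Y=\widetilde V-t\chi V_1$ vanishes at $t=0$ together with $\pa_tY$. By Theorem \ref{NSsol}, $\|Y'_\La\|_{\sL^2H^1}+\|Y_\La\|_{\sL^2L^2}\ls\La^{-2}$. Also
\[
(\pa_t+\cA)Y=H:=\e\widetilde\cN-t\chi\cA V_1-\chi'(V_0+tV_1),\qquad\|\cA V_1\|_\diamond\ls1 .
\]
The expression $\e\na\cN_a+\e b\cdot\na\na p$ is admissible, and $\e^2\|\widetilde{b\,\na^2p}\|_{L^2_tL^2}\ls\e^{3/2}K^{1/2}\ls\mathsf g_\La$. Since $\|(t\chi)_\La\|_{L^2_t}\ls\La^{-3/2}$, the $\diamond$-norm of $H_\La$ is $O(\mathsf g_\La)$ in $L^2_t$. Lemma \ref{res} and Plancherel's theorem give the claim for $Y'$. For $t\chi V_1'$ it follows from \eqref{hyp}.
\end{proof}

\section{$L^2$ estimates}\label{sec3}

In this section and the next, $h\in L^2(\R;L^2_\nu)$ has zero total mass $\int_\Om h_a\,dx$ and solves, for $t\in\R$,
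\begin{equation}\label{lin}
(\pa_t+T+\e^{-1}L)h=\phi+g,\qquad h|_{\ga_-}=P_\ga h+r .
\end{equation}
We assume $P_0g=0$ and $\int_{n\cdot v<0}r\sM\,n\cdot v\,dv=0$. At each boundary point we then have $h_b\cdot n=0$ and
\begin{equation}\label{bd}
\int|h|^2n\cdot v\,dv=\int_{n\cdot v>0}|h-P_\ga h|^2|n\cdot v|\,dv-\int_{n\cdot v<0}|r|^2|n\cdot v|\,dv .
\end{equation}
Let $\psi$ be a triple with $\psi'|_{\pa\Om}=0$, and let $\psi_1=L^{-1}P_1T\psi$, which is linear in $\na\psi'$. Then
\[
(-T+\e^{-1}L)(\psi+\e\psi_1)=\cA^*\psi-\e P_1T\psi_1 .
\]
If $h$ solves \eqref{lin} with $\pa_t$ replaced by $i\tau$, Green's formula therefore gives
\begin{equation}\label{dual}
\begin{split}
(h,(-i\tau+\cA^*)\psi)={}&(\phi,\psi+\e\psi_1)+\e(g,\psi_1)+\e(P_1h,(i\tau+T)\psi_1)\\
&-\e\int_{\ga_+}(h-P_\ga h)\overline{\psi_1}\,d\ga+\e\int_{\ga_-}r\overline{\psi_1}\,d\ga .
\end{split}
\end{equation}
The other boundary terms vanish, because $h$ and $\psi_1$ have no mass flux through the wall. Define
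\begin{align*}
\sE_\La(h)&=\|h\|_{L^\infty_tL^2}+\La\|h\|_{\sL^2L^2_\nu}+\|P_1h\|_{L^2_tL^2_\nu},\\
\sR_\La(\zeta)&=\frac1{\sqrt\e\La}\|\zeta\phi_\La\|_{L^2_tL^2_{1/\nu}}+\sqrt\e\|\zeta g_\La\|_{L^2_tL^2_{1/\nu}}+(\e\La)^{1/4}\|\zeta r_\La\|_{L^2_tL^2(\ga_-)} .
\end{align*}

\begin{proposition}\label{L2}
Let $\zeta=1$, or let $\zeta=\zeta_{\La,x_0}:=e^{-\lambda\e\La^2|x-x_0|}$ with $x_0\in\overline\Om$ and $\lambda$ small. Then $\sE_\La(\zeta h_\La)\ls\sR_\La(\zeta)$.
\end{proposition}
\begin{proof}
Take $\zeta=1$ first, and drop the index $\La$. Put $D^2=\e^{-1}\|P_1h\|_\nu^2+\|h-P_\ga h\|^2_{L^2(\ga_+)}+\|r\|^2_{L^2(\ga_-)}$. The energy estimate and \eqref{bd} give
\begin{equation}\label{ken}
(\e\La)^{1/2}\big(\|h\|^2_{L^\infty_tL^2}+\|D\|^2_{L^2_t}\big)\ls\sR\,\sE+\sR^2 .
\end{equation}

\emph{Step 1. All pieces but the last.} By \eqref{ken} it suffices to show that
\begin{equation}\label{goal}
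\sE\ls\sR+(\e\La)^{1/4}\|D\|_{L^2_t}.
\end{equation}
Given a triple $\varphi$ and $\tau\ne0$ in the spectrum of $h$, solve $(-i\tau+\cA^*)\psi=\varphi$ with $\psi'|_{\pa\Om}=0$. After elimination of $\psi_a$ this is a coercive elliptic problem. If $\La=1$, the mass condition allows us to take $(\varphi_a)_\Om=0$. In all cases $|(\psi_a)_\Om|\ls\|\varphi\|_2$. Put $\mathsf n=\sqrt\e\|\na\psi'\|_2+\La^{-1/2}\|\varphi\|_\diamond$. Lemma \ref{res} and the trace inequality give
\[
\sqrt\e\La\|\psi\|_2\ls\mathsf n,\qquad\e\|\psi'\|_{H^2}\ls\La^{1/2}\mathsf n,\qquad\e|\na\psi'|_2\ls(\e\La)^{1/4}\mathsf n .
\]
Apply \eqref{dual} to the Fourier transform $\hat h(\tau)$. We obtain
\begin{equation}\label{du2}
|(\hat h,\varphi)|\ls\mathsf n\big\{(\sqrt\e\La)^{-1}\|\hat\phi\|_{1/\nu}+\sqrt\e\|\hat g\|_{1/\nu}+(\e\La)^{1/4}D(\hat h)\big\}.
\end{equation}
There are two bounds for $\mathsf n$. First, $\e\|\na\psi'\|_2^2\ls\|\varphi\|_2\|\psi\|_2$ implies $\sqrt\e\La\,\mathsf n\ls\|\varphi\|_\diamond$. Second, for fixed $\varphi$, the function $\psi(\tau)$ is the Fourier transform of $\mathbf 1_{t>0}e^{-t\cA^*}\varphi$ at $-\tau$. The energy identity for this semigroup gives $\int_{|\tau|\le2\La}\mathsf n^2d\tau\ls\|\varphi\|_\diamond^2$.

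Let $\|h\|_\flat=\sup\{|(h,\varphi)|:\|\varphi\|_\diamond\le1\}$. In \eqref{du2}, use Plancherel's theorem with the first bound and Fourier inversion with the second. It follows that $\La\|h\|_\flat$ in $\sL^2$ and $\|h\|_\flat$ in $L^\infty_t$ are bounded by the right side of \eqref{goal}.

Clearly $\|h'\|_2\ls\|h\|_\flat$. To recover $h_a$, use the momentum equation
\begin{equation}\label{mom}
\na h_p=\phi_b-\pa_th_b-\na\cdot\int v\otimes v\sM\,P_1h\,dv .
\end{equation}
By Lemma \ref{split}, $h_p=y_1+y_2$ with $\|\na y_1\|_2\ls\|\phi_b-\pa_th_b\|_2$ and $\|y_2\|_2\ls\|P_1h\|_2$. Taking $\varphi=[y_1,0,0]$ gives
\[
\|h\|_2\ls\|h\|_\flat+\|P_1h\|_2+\e\|\phi_b\|_2+\e\|\pa_th_b\|_2 .
\]
Bernstein's inequalities in time and $\e\La\le1$ now yield \eqref{goal}.

\emph{Step 2. The last piece.} Here $|\tau|\gtrsim1/\e\sim\La$, and all norms in this step include $L^2_t$. Put $h^\sharp=(\pa_t+T)h$. Extend $n$ smoothly to $\Om$ and multiply by $h\,n\cdot v/\langle v\rangle$. This gives
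\[
\mathsf t^2:=\int_\R\int_{\pa\Om\times\R^3}\frac{(n\cdot v)^2}{\langle v\rangle}|h|^2\ls\|h\|_\nu^2+\|h\|_\nu\|h^\sharp\|_{1/\nu}.
\]
The extension of $h$ by zero solves $(\pa_t+T)h=h^\sharp-(n\cdot v)h\,dS$. Take the Fourier transform in $(t,x)$, and pair in $v$ with $(\tau+v\cdot\xi)P_0\hat h$. Since $\ker L$ has finite dimension, the norm of this function is comparable to $(|\tau|+|\xi|)|P_0\hat h|$. By the dual of the trace inequality, $(\e^{-1}+|\xi|)^{-1}\widehat{\varphi\,dS}$ has $L^2$ norm $O(\sqrt\e|\varphi|_2)$. Hence
\[
\|P_0h\|_2\ls\|P_1h\|_2+\e\|h^\sharp\|_{1/\nu}+\sqrt\e\,\mathsf t .
\]
For small $\e$ it follows that $\|h\|_\nu\ls\|P_1h\|_\nu+\e\|\phi+g\|_{1/\nu}$. With \eqref{ken}, this proves $\sE\ls\sR$.

\emph{Step 3. The weight.} If $\La=1$, then $\zeta\sim1$. If $\La>1$, the mass condition was not used, so we may apply the estimate to $\zeta h$. The new source $(T\zeta)h$ adds at most $C\lambda\sE(\zeta h)$ to $\sR$, and this is absorbed.
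\end{proof}

\section{$L^\infty$ estimates}\label{sec4}

Let $\Om_s(x_0)=\Om\cap\{|x-x_0|<s\}$ and
\[
[h]_s=\sup_{x_0\in\overline\Om}s^{-3/2}\|h\|_{L^2(\Om_s(x_0)\times\R^3)} .
\]
Suppose that $g=g_1+P_1Tg_2$, and put
\[
\mathsf D=\|g_1\|_3+\|g_2\|_\infty+\sqrt\e\|\na g_2\|_6+|r|_\infty .
\]
In these norms and in the weighted norms below, the velocity norm is taken first. It is $L^2_{1/\nu}$ for $\phi,g_1$, and $L^2_\nu$ for $h,g_2,r$. Fix a small $\alpha>0$. For $x_0\in\overline\Om$ and $N\ge1$, set
\[
\varrho=N\e+|x-x_0|,\qquad\om=\varrho^{\alpha-3},\qquad\|h\|_\om=\|\om^{1/2}h\|_{L^2_x}.
\]

\begin{lemma}\label{key}
There is $N$, depending only on $\Om$ and $\alpha$, such that the following holds. If $h$ solves \eqref{lin} with $\pa_t$ replaced by $i\tau$, and $\langle\tau\rangle\le1/(N\e)$, then
\[
\|h\|_\om\ls[h]_{1/\langle\tau\rangle}+(|\tau|+\e)^{-1}\|\phi\|_\om+\mathsf D .
\]
\end{lemma}
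\begin{proof}
Let $s=1/(N\langle\tau\rangle)$, $\Om_s=\Om_s(x_0)$ and $\varrho_\tau=\min\{\varrho,1/\langle\tau\rangle\}\ge N\e$. Until the last step, constants are independent of $N$. Put
\begin{gather*}
\mathsf h=\|h\|_\om,\qquad\mathsf i=\|P_1h\|_\om,\qquad\mathsf j^2=\int_{\ga_+}\varrho_\tau\om|h-P_\ga h|^2d\ga,\\
\mathsf k=[h]_s+(|\tau|+\e)^{-1}\|\phi\|_\om+\mathsf D .
\end{gather*}
Since $\alpha>0$, H\"older's inequality gives
\begin{equation}\label{hold}
\|\varrho g_1\|_\om^2+\|g_2\|^2_\om+\e\|\varrho^{1/2}\na g_2\|_\om^2+\int_{\pa\Om}\varrho\om\,(|r|^2+|g_2|^2)\,dS\ls\mathsf D^2 .
\end{equation}
Summing over dyadic shells, we also see that the part of $\|P_0h\|_\om$ outside $\Om_{s/2}$ is $O([h]_s)$.

\emph{Step 1. The pressure.} Apply Lemma \ref{wt}(ii) on $\Om_s$ to \eqref{mom}. The mean of $h_p$ over $\Om_s$ is $O([h]_s)$, and $s|\tau|\le1/N$. Hence
\begin{equation}\label{w1}
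\|h_p\|_\om\ls\mathsf i+N^{-1}\mathsf h+\mathsf k .
\end{equation}

\emph{Step 2. The weighted energy.} Multiply the equation by $\varrho_\tau\om\overline h$ and take real parts. We have $|\na(\varrho_\tau\om)|\ls\om$. The macroscopic energy flux is $\int v|P_0h|^2dv=2\operatorname{Re}(h_p\overline{h_b})$, which contains the pressure as a factor. By \eqref{bd} and \eqref{hold},
\[
\e^{-1}\|\varrho_\tau^{1/2}P_1h\|_\om^2+\mathsf j^2\ls\mathsf h(\|h_p\|_\om+\mathsf i+\mathsf k)+\mathsf k^2 .
\]
The first term is at least $N\mathsf i^2$. By \eqref{w1} and Young's inequality,
\begin{equation}\label{w2}
\mathsf i^2+\mathsf j^2\ls N^{-1}\mathsf h^2+\mathsf h\mathsf k+\mathsf k^2 .
\end{equation}

\emph{Step 3. Velocity and temperature.} Given $\varphi'$ with $\|\varphi'\|_{1/\om}\le1$, solve the Dirichlet problems
\[
-i\tau\psi_b-\e\mu\Delta\psi_b+\na\pi=\varphi_b,\quad\na\cdot\psi_b=0,\qquad-\tfrac52i\tau\psi_c-\e\kappa\Delta\psi_c=\varphi_c .
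\]
By Lemma \ref{wt}(i), the functions
\[
(|\tau|+\e)\psi',\qquad\sqrt{\e(|\tau|+\e)}\,\na\psi',\qquad\e\na^2\psi',\qquad\na\pi
\]
are $O(1)$ in $\|\cdot\|_{1/\om}$. So is $\e\varrho_\tau^{-1}\na\psi'$, by Lemma \ref{wt}(iii) and $\e\langle\tau\rangle\ls\sqrt{\e(|\tau|+\e)}$. The divergence theorem for $n|\na\psi'|^2/(\varrho_\tau\om)$ then gives
\[
\e^2\int_{\pa\Om}\frac{|\na\psi'|^2}{\varrho_\tau\om}\,dS\ls1 .
\]
Use \eqref{dual} with $\psi=[-\psi_c,\psi_b,\psi_c]$, and integrate by parts in $\e(Tg_2,\psi_1)$. By the bounds above and \eqref{hold}, the right side is $O(\mathsf i+\mathsf j+\mathsf k)$. Since $P_0T\psi=0$, the left side is
\[
(h_b,\varphi_b)+(h_c,\varphi_c)+(h_p,i\tau\psi_c)-(h_b,\na\pi).
\]
The third term is bounded by \eqref{w1}. For the fourth, normalize $\pi$ to have mean zero on $\Om_s$. Let $\chi_s$ be a cutoff to $\Om_s$ which equals $1$ on $\Om_{s/2}$. Since $h_b\cdot n=0$ and $\na\cdot h_b=\phi_a-i\tau h_a$,
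\[
(h_b,\na\pi)=(i\tau h_a-\phi_a,\chi_s\pi)+(h_b,\na((1-\chi_s)\pi)).
\]
By the weighted Poincar\'e inequality, this is $O(N^{-1}\mathsf h+\mathsf k)$. Taking the supremum over $\varphi'$ and using \eqref{w1} again, we obtain
\[
\mathsf h\ls\mathsf i+\mathsf j+N^{-1}\mathsf h+\mathsf k .
\]
With \eqref{w2} and $N$ large, this gives $\mathsf h\ls\mathsf k$. Finally, $[h]_s\le N^{3/2}[h]_{1/\langle\tau\rangle}$.
\end{proof}

\begin{proposition}\label{Linf}
The solution of \eqref{lin} satisfies
\[
\sup_t[h]_\e\lap\sup_{\La,x_0}\La^{3/2}\sR_\La(\zeta_{\La,x_0})+\e^{-1/2}\|\phi\|_{L^1_tL^6}+\sup_t\mathsf D .
\]
\end{proposition}
\begin{proof}
Since $\zeta_{\La,x_0}\sim1$ on $\Om_{1/\La}(x_0)$, Proposition \ref{L2} bounds $\sup_t[h_\La]_{1/\La}$ by the first term. This suffices for the pieces with $\La>1/(4N\e)$.

Split the other pieces smoothly into bands $h^j$ with spectrum in $|\tau-\tau_j|\le\lambda(|\tau_j|+\e)$. There are $O(|\log\e|)$ bands in all, and their convolution kernels are bounded in $L^1_t$. Apply Lemma \ref{key} at each time, with $\tau=\tau_j$ and with $\phi^j+(i\tau_j-\pa_t)h^j$ in place of $\phi$. Bernstein's inequalities give
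\[
\sup_t\|(i\tau_j-\pa_t)h^j\|_\om\ls\lambda(|\tau_j|+\e)\sup_t\|h^j\|_\om,\qquad\sup_t\|\phi^j\|_\om\ls(|\tau_j|+\e)\int\|\phi\|_\om\,dt .
\]
The first contribution is absorbed for $\lambda$ small. For the second, $\|\phi\|_\om\ls\e^{-1/2}\|\phi\|_6$. It remains to use $[h^j]_\e\ls\e^{-\alpha/2}\sup_{x_0}\|h^j\|_\om$ and to sum over $j$.
\end{proof}

Lemma \ref{guo} converts this into a pointwise bound with no further loss.

\section{Global-in-time existence}\label{sec5}

Let $f_M=(M_{[\rho,u,\theta]}-M_-)/(\e\sM)=V+\e\Phi V^2$. From now on $\Phi$ may also depend on $v$, with Gaussian decay. Let $f^0$ solve the linear problem
\[
(\pa_t+T+\e^{-1}L)f^0=\Gamma(V,V),\qquad f^0|_{\ga_-}=P_\ga f^0,\qquad f^0(0)=f_M(0).
\]
Put $\|h\|_{\mathbb B}=\sup_\La\La^{3/2}\|h_\La\|_{\sL^2L^2_\nu}$, and define $\|g\|_{\mathbb B'}$ in the same way with $L^2_{1/\nu}$.

\begin{proposition}\label{R0}
The function $R^0=f^0-V$ satisfies
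\[
\sE_1(R^0)\ls\sqrt\e,\qquad\|R^0\|_{\mathbb B}\lap\sqrt\e K^{1/6},\qquad\sup_t\|wR^0\|_\infty\lap\sqrt\e K^{7/8}.
\]
\end{proposition}
\begin{proof}
\emph{Step 1. The corrector.} Let $W=P_0f_M$, $A=(v\otimes v-\frac13|v|^2\mathrm{Id})\sM$ and $B=\frac12(|v|^2-5)v\sM$. The conservation form of \eqref{NS} is $\pa_tW+P_0T(W+\e G)=0$, for any microscopic $G$ with the velocity moments
\begin{align*}
\langle A,G\rangle&=\rho(b\otimes b-\tfrac13|b|^2\mathrm{Id})-\mu(\theta)\sigma(b),\\
\langle B,G\rangle&=\rho b(\tfrac52c+\tfrac\e2|b|^2)-\kappa(\theta)\na c-\e\mu(\theta)\sigma(b)b .
\end{align*}
The function $G^0=-L^{-1}P_1TV$ has the moments $-\mu\sigma(b)$ and $-\kappa\na c$. The function $L^{-1}\Gamma(V,V)=\frac12P_1(V^2/\sM)$ depends only on $V'$, and has the moments $b\otimes b-\frac13|b|^2\mathrm{Id}$ and $\frac52bc$. We take for $G$ their sum, plus the combination of the components of $A$ and $B$ which supplies the remaining terms. Then
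\[
G-G^0=\Phi V'V'+\e\Phi V'\na V',\qquad L(G-G^0)-\Gamma(V,V)=\e(\Phi V^3+\Phi V'\na V').
\]
In particular $G=G^0$ on $\pa\Om$, and for some admissible microscopic $\cQ$,
\[
(\pa_t+T+\e^{-1}L)(W+\e G)=\Gamma(V,V)+\e(\pa_tG+P_1TG^0+\cQ).
\]
Define the initial layer by $I=e^{-tL/\e}(\e^{-1}P_1f_M(0)-G(0))$. Then $h=f^0-W-\e G-\e I$ vanishes at $t=0$ and has zero mass. It solves \eqref{lin} with
\[
\phi=-\e TI,\qquad g=-\e(\pa_tG+P_1TG^0+\cQ),\qquad r=-\e(1-P_\ga)(G^0+I).
\]
By Theorem \ref{NSsol} and \eqref{hyp},
\begin{equation}\label{G}
\sum_{k\le2}\|\pa_t^kG\|_{\sL^2L^2_\nu}+\sum_{k\le1}\|\pa_t^kG(0)\|_\nu+\sqrt\e\sup_t\|G\|_\nu+\sup_te^{\lambda t/\e}\|I\|_\nu\ls1 .
\end{equation}
The bounds with $k\le1$ hold for $\e^{-1}(W-V)$ as well. By \eqref{jump} and \eqref{osc}, the difference $R^0-h=W-V+\e G+\e I$ is $O(\sqrt\e)$ in $\sE_1$ and in $\mathbb B$, and $\|w(R^0-h)\|_\infty\lap(\e K)^{1/2}$.

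\emph{Step 2. The $L^2$ bounds.} Let $\mathsf J(x)$ be the sum of $|\na^2V_0'|$ and the absolute values at $t=0$ of the admissible terms in $\cQ$ and $\na I$. We claim that, for $0<\zeta\le1$,
\begin{equation}\label{src}
\sR_\La(\zeta)\ls\sqrt\e\,\mathsf g_\La+\e^{3/2}\La^{-1/2}\|\zeta\mathsf J\|_2+\e^{5/4}\La^{-1/4}|\zeta\na V_0'|_2 .
\end{equation}
Indeed, $\e\|(\pa_tG)_\La\|_{L^2_tL^2}\ls\La^{-3/2}$ by \eqref{jump} and \eqref{G}. Lemma \ref{time} treats $\widetilde\cQ$ and $\widetilde{G^0}$; on the boundary it gives
\[
(\e\La)^{1/4}\e\|\na\widetilde V'_\La\|_{L^2_tL^2(\pa\Om)}\ls\sqrt\e\big(\sqrt{\e\La}\|\widetilde V'_\La\|_{L^2_tH^1}\cdot\e\|\widetilde V'_\La\|_{L^2_tH^2}\big)^{1/2}\ls\sqrt\e\,\mathsf g_\La .
\]
There remain $\chi\cQ(0)$, $\chi G^0(0)$ and $I$. They have bounded variation in time, so their dyadic pieces carry a factor $\La^{-1/2}$ in $L^2_t$. They give the last two terms of \eqref{src}.

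By \eqref{hyp} and the Sobolev, Agmon and trace inequalities,
\begin{gather*}
\|\mathsf J\|_2\ls K,\qquad\|\mathsf J\|_3\ls(K/\e)^{1/2},\qquad\|\mathsf J\|_6\ls\e^{-1},\\
|\na V_0'|_2\ls K^{1/2},\qquad|\na V_0'|_4\ls K,\qquad|\na V_0'|_\infty\ls(K/\e)^{1/2}.
\end{gather*}
Since $K\ls\e^{-1/2}$, we get $\sR_\La(1)\ls\sqrt\e\,\mathsf g_\La+\e\La^{-1/4}$. Proposition \ref{L2} gives
\[
\sE_1(h)\ls\sum_\La\sR_\La(1)\ls\sqrt\e,\qquad\|h\|_{\mathbb B}\ls\sup_\La\La^{1/2}\sR_\La(1)\lap\sqrt\e K^{1/6}.
\]

\emph{Step 3. The pointwise bound.} Let $\zeta=\zeta_{\La,x_0}$ and $\ell=1/(\e\La^2)$. By H\"older's inequality,
\[
\|\zeta\mathsf J\|_2\ls(\ell K/\e)^{1/2},\qquad|\zeta\na V_0'|_2\ls(\ell^{1/2}K)^{3/4}\big(\ell(K/\e)^{1/2}\big)^{1/4}=\ell^{5/8}K^{7/8}\e^{-1/8}.
\]
So \eqref{src} gives $\La^{3/2}\sR_\La(\zeta)\lap\sqrt\e K^{7/8}$. Take $g_1=-\e(\pa_tG+\cQ)$ and $g_2=-\e G^0$. By \eqref{L6} and Proposition \ref{point}, $\mathsf D\lap(\e K)^{1/2}$. Also $\e^{-1/2}\|\phi\|_{L^1_tL^6}\ls\e^{3/2}\|\mathsf J\|_6\ls\sqrt\e$. Proposition \ref{Linf} yields $\sup_t[R^0]_\e\lap\sqrt\e K^{7/8}$.

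Let $V^\e$ be a mollification of $V$ in $(t,x)$ at the scale $\e$, after extension by reflection. By \eqref{osc}, $\|V-V^\e\|_\infty+\e\|\na_{t,x}V^\e\|_\infty\lap(\e K)^{1/2}$. Apply Lemma \ref{guo} to $f^0-V^\e$, whose source is $\Gamma(V,V)-(\pa_t+T)V^\e$. Since $V'|_{\pa\Om}=0$, its initial, boundary and source terms are all $\lap(\e K)^{1/2}$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mr}]
Let $\mathcal Sg$ be the solution of \eqref{lin} with $\phi=0$, $r=0$ and zero initial value. Then $f=V+R$ solves the Boltzmann problem precisely when
\[
R=\mathcal T(R):=R^0+\mathcal Sg,\qquad g=\Gamma(2V+R,R).
\]
By Propositions \ref{L2} and \ref{Linf}, Lemma \ref{guo} and the energy inequality,
\begin{equation}\label{S}
\begin{gathered}
\sE_1(\mathcal Sg)\ls\|g\|_{\sL^2L^2_{1/\nu}},\qquad\|\mathcal Sg\|_{\mathbb B}\ls\|g\|_{\sL^2L^2_{1/\nu}}^{2/3}\|g\|_{\mathbb B'}^{1/3},\\
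\|w\mathcal Sg\|_\infty\lap\|g\|_{\mathbb B'}+\sup_t\|g\|_3+\e\|w\nu^{-1}g\|_\infty .
\end{gathered}
\end{equation}
Here and below, $\|\cdot\|_\infty$ includes the supremum in time. Put $k_1=\e^{-\eta/2}K^{1/3}$ and $k_2=\e^{-\eta}K^{7/8}$. Choose $C_1$ so that $\sE_1(R^0)\le\frac12C_1\sqrt\e$. The set
\[
\mathbf X=\{R:\ \sE_1(R)\le C_1\sqrt\e,\quad\|R\|_{\mathbb B}\le k_1\sqrt\e,\quad\|wR\|_\infty\le k_2\sqrt\e\}
\]
is complete for the norm $\sE_1$, and $\|wR\|_\infty\ls\e^{1/80}$ on it. By \eqref{Gam} and Proposition \ref{point},
\[
\|\Gamma(V,R)\|_{\sL^2L^2_{1/\nu}}\ls\delta\|R\|_{\sL^2L^2_\nu}+\|\mathsf v\|_{\sL^2}\|R\|_{L^\infty_tL^2}+(\e K)^{1/2}\|P_1R\|_{L^2_tL^2_\nu}.
\]
Hence $\|g\|_{\sL^2L^2_{1/\nu}}\ls(\delta+\e^{1/80})\sE_1(R)$, and likewise for differences. For small $\delta$ and $\e_0$, the map $\mathcal T$ therefore preserves the first condition and is a contraction for $\sE_1$.

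Let $D_s$ be the time difference with step $s\in[\e,1]$. By Plancherel's theorem,
\[
\|g\|_{\mathbb B'}\ls\|g\|_{\sL^2L^2_{1/\nu}}+\sup_ss^{-3/2}\|D_s^2g\|_{\sL^2L^2_{1/\nu}} .
\]
Since $R=0$ for $t<0$, we may extend $V$ to negative times by a $C^1$ reflection without changing $g$. Theorem \ref{NSsol} and \eqref{L6} give
\[
\|D_s^2V\|_{\sL^2L^3}\ls s^{3/2}\|\pa_t^2V\|_{\sL^2L^2}^{1/2}\|\pa_tV\|_{\sL^2L^6}^{1/2}\ls s^{3/2},\qquad\|D_sV\|_{\sL^6L^6}\lap s .
\]
For $R\in\mathbf X$, take $L^2_\nu$ as the velocity norm. Summing over $\La$ and interpolating with $\|wR\|_\infty$, we get
\begin{gather*}
\|D_s^2R\|_{\sL^2L^2}+\|D_sR\|^2_{\sL^4L^4}\ls s^{3/2}k_1\sqrt\e,\\
\|D_sR\|_{\sL^3L^3}\ls(sk_1)^{2/3}k_2^{1/3}\sqrt\e,\qquad\|R\|_{L^\infty_tL^6}\ls k_2^{2/3}\sqrt\e .
\end{gather*}
The discrete Leibniz rule, \eqref{Gam} and $\|g\|_3\ls\|2V+R\|_6\|R\|_6$ now give
\[
\|g\|_{\mathbb B'}+\sup_t\|g\|_3+\e\|w\nu^{-1}g\|_\infty\lap\sqrt\e\big(K^{1/2}k_1+k_1^{2/3}k_2^{1/3}+k_2^{2/3}\big)\ls\e^{1/2-2\eta/3}K^{5/6}.
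\]
By \eqref{S} and Proposition \ref{R0},
\[
\|\mathcal T(R)\|_{\mathbb B}\lap\e^{1/2-2\eta/9}K^{5/18},\qquad\|w\mathcal T(R)\|_\infty\lap\e^{1/2-2\eta/3}K^{7/8}.
\]
Since $\iota\le\eta/10$, we have $\mathcal T(\mathbf X)\subset\mathbf X$ for small $\e$.

The fixed point gives a global solution, with $(F-M_{[\rho,u,\theta]})/\sM=\e R+\e^2\Phi V^2$. The last term is $O(\e^2)$ in $L^2$ and $O(\e^2K)=O(\e^{3/2})$ in the weighted $L^\infty$ norm. This proves \eqref{diff}. Uniqueness and $F\ge0$ follow from the local theory recalled in Section \ref{app}, since $\e\|wf\|_\infty$ remains small.
\end{proof}

\section{Optimality of the rate}\label{sec6}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $d(x)=\operatorname{dist}(x,\pa\Om)$. Here $V$ and $f$ are uniformly bounded, and $\e\|\cN\|_{L^2_tL^2}\ls\sqrt\e$. Consider the following property of a sequence $\e\to0$:
\begin{equation}\label{nolayer}
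\e^{-1/2}\iint c\,\varphi\,\xi(d/\sqrt\e)\,dxdt\to0\quad\text{for all }\varphi\in C_c^\infty((0,t_*)\times\overline\Om),\ \xi\in C_c^\infty[0,\infty).
\end{equation}

\emph{Step 1. No sequence satisfies \eqref{nolayer}.} By Theorem \ref{NSsol}, $p$ is bounded in $W^{1,q}((0,t_*)\times\Om)$, and $b,\na\cdot b$ are bounded in $L^\infty_tL^2$. Along a subsequence, $p\to p^*$ uniformly and $b\rightharpoonup b^*$, where
\[
\pa_tp^*+\tfrac53\na\cdot b^*=0,\quad\pa_tb^*+\na p^*=0,\quad b^*\cdot n|_{\pa\Om}=0,\quad[p^*,b^*](0)=[\vartheta,0].
\]
Test the second equation of \eqref{ell} with $\e^{-1/2}\varphi\,\xi(d/\sqrt\e)$, where $\xi\in C_c^\infty(0,\infty)$ and $\int\xi=1$. The nonlinear term is $O(\e^{1/4})$. If \eqref{nolayer} holds, the terms containing $c$ tend to zero, and so $\int\!\int_{\pa\Om}p^*\pa_t\varphi=0$. Since $\vartheta$ vanishes on $\pa\Om$, so does $p^*$.

The extension of $[p^*,b^*]$ by zero then solves the acoustic system in $\R^3$. By Huygens' principle, $p^*$ vanishes in $\Om$, and hence everywhere, for $\operatorname{diam}\Om<t<t_*$. Backward uniqueness for the wave equation gives $\vartheta=0$, a contradiction.

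\emph{Step 2. If the theorem fails, some sequence satisfies \eqref{nolayer}.} In that case $\sup_{t\le t_*}\|f-V\|_\infty=o(\sqrt\e)$ along a sequence. Put
\[
\Psi=\varphi\,\xi_1(d/\sqrt\e)\,\na d\cdot L^{-1}B,\qquad\xi_1(z)=\int_z^\infty\xi .
\]
Its support in $x$ has measure $O(\sqrt\e)$. Green's formula gives
\[
\int(f,T\Psi)\,dt=\int\Big\{\int_{\pa\Om\times\R^3}f\Psi\,n\cdot v+\e^{-1}(P_1f,L\Psi)-(\Gamma(f,f),\Psi)-(f,\pa_t\Psi)\Big\}dt .
\]
The right side tends to zero, because $P_1f=o(\sqrt\e)$, and $f=a\sM+o(1)$ on the wall. The left side equals
\[
\kappa\iint c\,\na\cdot(\varphi\xi_1\na d)+o(1)=-\kappa\,\e^{-1/2}\iint c\,\varphi\,\xi(d/\sqrt\e)+o(1).
\]
This is \eqref{nolayer}, which contradicts Step 1.
\end{proof}

If $c$ were bounded in $L^\infty(0,t_*;H^1_0)$, Hardy's inequality would make the expression in \eqref{nolayer} $O(\e^{1/4})$. So Step 1 also proves the assertion of Remark \ref{rm2}.

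\section{Appendix}\label{app}

We use the following standard facts, see \cite{Guo,EGKM13}. On $(\ker L)^\perp$, the operator $L$ is coercive in $L^2_\nu$. Also, $L^{-1}$ and $e^{\lambda t}e^{-tL}$ are bounded there in $L^\infty_v$ with a small Gaussian weight. At each point $x$,
\begin{equation}\label{Gam}
\|\Gamma(f,g)\|_{L^2_{1/\nu}}\ls\|f\|_{L^2_\nu}\|g\|_{L^2_\nu},\qquad\|w\nu^{-1}\Gamma(f,g)\|_{L^\infty_v}\ls\|wf\|_{L^\infty_v}\|wg\|_{L^\infty_v}.
\end{equation}
For fixed $\e$, the linear problem with diffuse reflection is well posed in $L^2$ and in weighted $L^\infty$. Green's formula holds, and solutions with zero mass and no sources decay exponentially. The nonlinear problem is locally well posed for small $\e\|wf\|_\infty$ and preserves $F\ge0$.

\begin{lemma}\label{guo}
If $(\pa_t+T+\e^{-1}L)h=\phi$ for $t>0$ and $h|_{\ga_-}=P_\ga h+r$, then
\[
\sup_t\|wh\|_\infty\ls\|wh(0)\|_\infty+\sup_t\big\{\e\|w\nu^{-1}\phi\|_\infty+|wr|_\infty+[h]_\e\big\}.
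\]
\end{lemma}
\begin{proof}
With $\e^{-3/2}\|h\|_2$ in place of $[h]_\e$, this is the $L^2$-$L^\infty$ estimate of \cite[Section 3]{EGKM}, after a rescaling of time; see also \cite[Proposition 4.1]{DL}. Apply it to $\zeta h$ with $\zeta=e^{-\lambda|x-x_0|/\e}$. The source $(T\zeta)h$ is absorbed for small $\lambda$, and $\e^{-3/2}\|\zeta h\|_2\ls[h]_\e$. Take the supremum over $x_0$.
\end{proof}

\begin{lemma}\label{split}
If $\na\phi=F_1+\na\cdot F_2$, then $\phi-\phi_\Om=\phi_1+\phi_2$ with $\|\phi_1\|_{H^1}\ls\|F_1\|_2$ and $\|\phi_2\|_2\ls\|F_2\|_2$.
\end{lemma}
\begin{proof}
Take the pressures of the Dirichlet Stokes problems with forces $F_1$ and $\na\cdot F_2$, and use uniqueness.
\end{proof}

The next two lemmas collect known results.

\begin{lemma}\label{semi}
For $\phi_\Om=0$, let $\mathsf B\phi$ be the Stokes velocity with divergence $\phi$, zero force and zero boundary value. Then $\mathsf B:L^m\to W_0^{1,m}$ for $1<m<\infty$, and $\mathsf B:H^1\to H^2$, are bounded \cite{Ga}.

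Let $\Pi=\operatorname{diag}(\mathbb P,1)$, let $\mathbf A=-\operatorname{diag}(\mu\mathbb P\Delta,\frac25\kappa\Delta)$ with Dirichlet conditions, and let $S(s)=e^{-s\mathbf A}\Pi$. For $1<m<\infty$, $m\le m'\le\infty$ and $i,j\in\{0,1\}$,
\begin{equation}\label{smooth}
\|\na^i\mathbf A^jS(s)\phi\|_{m'}\ls s^{-\frac i2-j-\frac32(\frac1m-\frac1{m'})}e^{-\lambda s}\min\{\|\phi\|_m,\ s^{-1/2}\|\phi\|_{W^{-1,m}}\}.
\end{equation}
For $2\le q<6$ there is $\lambda_q>0$ such that $\|\mathbf AS(s)\phi\|_q\ls s^{\lambda_q-1}e^{-\lambda s}\|\phi\|_{H^1}$.

Finally, a solution of the unforced Stokes system with zero initial value and bounded tangential boundary values is bounded by a constant times their supremum.
\end{lemma}

The semigroup bounds follow from analyticity and the description of the fractional domains in \cite{Gi}, which carry no boundary condition for small powers. The maximum modulus estimate is \cite[Theorem 1.1]{CC}. It passes from bounded time intervals to $\R_+$ by a partition of unity in time and \eqref{smooth}. For the heat equation it is the maximum principle.

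\begin{lemma}\label{wt}
Let $0<\alpha<1$, $0<\ell\le1$, $x_0\in\overline\Om$, $\varrho=\ell+|x-x_0|$ and $\om=\varrho^{\alpha-3}$. The following hold uniformly in $\ell$ and $x_0$.
\begin{itemize}
\item[(i)] For $z\in i\R$, the Dirichlet problem $z\psi-\Delta\psi+\na\pi=\varphi$, $\na\cdot\psi=0$ satisfies
\[
\sum_{j\le2}(1+|z|)^{1-j/2}\|\na^j\psi\|_{1/\om}+\|\na\pi\|_{1/\om}\ls\|\varphi\|_{1/\om}.
\]
The same bound, without $\pi$, holds for $z\psi-\Delta\psi=\varphi$.
\item[(ii)] Let $s$ be small, and let $\phi$ have mean zero on $\Om_s(x_0)$. With norms taken over that set, $\|\phi\|_{1/\om}\ls s\|\na\phi\|_{1/\om}$. If $\na\phi=F_1+\na\cdot F_2$, then $\|\phi\|_\om\ls s\|F_1\|_\om+\|F_2\|_\om$.
\item[(iii)] $\|\phi/\varrho\|_{1/\om}\ls\|\phi\|_{1/\om}+\|\na\phi\|_{1/\om}$.
\end{itemize}
\end{lemma}

The weights $\om^{\pm1}$ have uniformly bounded Muckenhoupt $A_2$ constants. Part (i) is the resolvent estimate of Fr\"ohlich \cite{Fr}; for the Laplacian it follows from \cite{DST} and the Gaussian bound for the heat kernel. The case $j=1$ follows by integration by parts and (iii). Part (ii) consists of the weighted Poincar\'e inequality and the dual form of the weighted solvability of $\na\cdot U=\phi$, see \cite{DRS}. These apply because $\Om_s(x_0)$ is star-shaped with respect to a ball of radius $s/8$. Part (iii) follows from $|\phi-\phi_\Om|\ls|x|^{-2}*|\na\phi|$ and the Stein-Weiss inequality \cite{SW} for the weights $1$ and $|x-x_0|^{3-\alpha}$.

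We end by comparing the hypotheses.

\begin{lemma}\label{incl}
If $\|[\rho_0-1,u_0,\theta_0-1]\|_{\mathbf X_\e}\le\kappa_0\e$ in the norm of \cite{DL} and $\kappa_0$ is small, then \eqref{hyp} holds with $\delta=C\kappa_0$.
\end{lemma}
\begin{proof}
We work at $t=0$. Put $\hat a=(\rho-1)/\e$. Among other bounds, the assumption contains
\[
\sum_{k\le1}\big(\|\pa_t^k[\hat a,V']\|_{H^1}+\e\|\pa_t^k[\hat a,V']\|_{H^2}\big)+\e^2\|\na^2\hat a\|_{H^2_{co}}\ls\kappa_0,
\]
where $H^j_{co}$ is the Sobolev space built on vector fields tangent to $\pa\Om$. Since $\rho-1$ is small in $H^2$, the sum obeys the same bound with $a$ in place of $\hat a$. It remains to estimate $x=\kappa_0+\|p\|_{H^2}+\e\|V'\|_{H^3}$.

Put $y=\|[\hat a,V]\|_{H^2}$. Then $\e y\ls\kappa_0$, and $\e y^2\ls\kappa_0x$ by interpolation. The Stokes and Laplace estimates for \eqref{ell}, with $\rho\na\cdot b=-\pa_t\hat a-\e b\cdot\na\hat a$, give
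\[
x\ls\kappa_0+\e\|\cN\|_{H^1}+\e^2\|b\cdot\na\hat a\|_{H^2}\ls\kappa_0+\e y^2+\e xy+\e^2\|b\cdot\na\na^2\hat a\|_2 .
\]
Since $b|_{\pa\Om}=0$, the last term is bounded by a constant times
\[
\e^2\|\na b\|_\infty\|\na^2\hat a\|_{H^1_{co}}\ls\e^2(xy/\e)^{1/2}(\kappa_0y/\e^2)^{1/2}\ls\kappa_0x .
\]
Thus $x\ls\kappa_0+\kappa_0x$, and so $x\ls\kappa_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CC} T. Chang and H. J. Choe, Maximum modulus estimate for the solution of the nonstationary Stokes equations, \emph{J. Differential Equations} 254 (2013); arXiv:1203.6521.
\bibitem{DGLM} B. Desjardins, E. Grenier, P.-L. Lions and N. Masmoudi, Incompressible limit for solutions of the isentropic Navier-Stokes equations with Dirichlet boundary conditions, \emph{J. Math. Pures Appl.} 78 (1999).
\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, A decomposition technique for John domains, \emph{Ann. Acad. Sci. Fenn. Math.} 35 (2010).
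\bibitem{DL} R. Duan and S. Liu, Compressible Navier-Stokes approximation for the Boltzmann equation in bounded domains, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1806.09796.
\bibitem{DLYZ} R. Duan, S. Liu, T. Yang and Z. Zhang, Heat transfer problem for the Boltzmann equation in a channel with diffusive boundary condition, arXiv:2204.09587.
\bibitem{DST} R. Dur\'an, M. Sanmartino and M. Toschi, Weighted a priori estimates for the Poisson equation, \emph{Indiana Univ. Math. J.} 57 (2008).
\bibitem{EGKM13} R. Esposito, Y. Guo, C. Kim and R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, \emph{Comm. Math. Phys.} 323 (2013).
\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, \emph{Ann. PDE} 4 (2018).
\bibitem{ELM} R. Esposito, J. L. Lebowitz and R. Marra, Hydrodynamic limit of the stationary Boltzmann equation in a slab, \emph{Comm. Math. Phys.} 160 (1994).
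\bibitem{Fr} A. Fr\"ohlich, The Stokes operator in weighted $L^q$-spaces II: weighted resolvent estimates and maximal $L^p$-regularity, \emph{Math. Ann.} 339 (2007).
\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011, Chapter IV.
\bibitem{Gi} Y. Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, \emph{Arch. Ration. Mech. Anal.} 89 (1985).
\bibitem{GJJO} X. Gu, S. Jiang, Q. Ju and Y. Ou, Low Mach number limit of the full Navier-Stokes equations with no-slip boundary conditions and large temperature variations, arXiv:2610.06567.
\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{JM} N. Jiang and N. Masmoudi, Boundary layers and incompressible Navier-Stokes-Fourier limit of the Boltzmann equation in bounded domain I, \emph{Comm. Pure Appl. Math.} 70 (2017).
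\bibitem{JW} N. Jiang and Y. Wu, Compressible Navier-Stokes system with slip boundary from Boltzmann equations with reflection boundary: derivations and justifications, arXiv:2501.08715.
\bibitem{KMN} S. Kawashima, A. Matsumura and T. Nishida, On the fluid-dynamical approximation to the Boltzmann equation at the level of the Navier-Stokes equation, \emph{Comm. Math. Phys.} 70 (1979).
\bibitem{La} M. Lachowicz, Solutions of nonlinear kinetic equations on the level of Navier-Stokes dynamics, \emph{J. Math. Kyoto Univ.} 32 (1992).
\bibitem{LYZ} S. Liu, T. Yang and H. Zhao, Compressible Navier-Stokes approximation to the Boltzmann equation, \emph{J. Differential Equations} 256 (2014).
\bibitem{MRS} N. Masmoudi, F. Rousset and C. Sun, Uniform regularity for the compressible Navier-Stokes system with low Mach number in bounded domains, arXiv:2106.06077.
\bibitem{MN} A. Matsumura and T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, \emph{Comm. Math. Phys.} 89 (1983).
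\bibitem{OW} Z. Ouyang and L. Wu, Diffusive limit of the Boltzmann equation in bounded domains, arXiv:2304.01129.
\bibitem{SW} E. M. Stein and G. Weiss, Fractional integrals on $n$-dimensional Euclidean space, \emph{J. Math. Mech.} 7 (1958).
\bibitem{VZ} A. Valli and W. M. Zajaczkowski, Navier-Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case, \emph{Comm. Math. Phys.} 103 (1986).
\bibitem{WO} L. Wu and Z. Ouyang, Asymptotic analysis of Boltzmann equation in bounded domains, arXiv:2008.10507.
\end{thebibliography}
\end{document}
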